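\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d_\tau}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar{b}^*}
\newcommand{\process}[1]{\{#1_t\}_{t\geq0}}
\DeclareMathOperator{\osc}{osc}

\title[A Short Proof of Periodic Homogenization]{A Short Proof of Periodic
Homogenization for L\'evy-type Processes with Small Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sandri\'c, Valenti\'c and Wang that a
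L\'evy-type process with periodic coefficients and square-integrable jumps
converges, after centering and diffusive scaling, to a Brownian motion. A
telescoping sum compares the corrected process with a random walk, and the
covariance matrix is read off at small times. No limit theorem for martingales or
semimartingales is used, and It\^o's formula is applied to smooth functions only.
The argument also shows that the convergence needs no smoothness of the corrector,
and that the formula for the covariance needs only one continuous derivative.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\partial_tp=\mathcal{L}p$, where
\begin{equation}\label{L}
\begin{aligned}
\mathcal{L}f(x)\,=\,&\langle b(x),\nabla f(x)\rangle
 +\frac12\,\mathrm{Tr}\,c(x)\nabla^2f(x)\\
&+\int_{\R^d}\bigl(f(x+y)-f(x)-\langle y,\nabla f(x)\rangle
 \Ind_{\{|y|<1\}}\bigr)\,\nu(x,\D y)\,,
\end{aligned}
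\end{equation}
models transport by drift, diffusion and jumps. If the coefficients are periodic and
the jumps have a finite second moment, the medium should look homogeneous from far
away. Sandri\'c, Valenti\'c and Wang \cite{SVW} proved this for the Markov process
$\process{X}$ generated by $\mathcal{L}$: for a suitable $\bb\in\R^d$,
\begin{equation}\label{scaled}
\{\eps X_{\eps^{-2}t}-\eps^{-1}\bb t\}_{t\ge0}
\end{equation}
converges, as $\eps\to0$, to a Brownian motion with covariance matrix
\begin{equation}\label{Sigma}
\begin{aligned}
\Sigma_{ij}\,=\,&\int_{\T}\sum_{k,l=1}^d
 \bigl(\delta_{ki}-\partial_k\beta_i(x)\bigr)c_{kl}(x)
 \bigl(\delta_{lj}-\partial_l\beta_j(x)\bigr)\,\pi(\D x)\\
&+\int_{\T}\int_{\R^d}\bigl(y_i-\beta_i(x+y)+\beta_i(x)\bigr)
 \bigl(y_j-\beta_j(x+y)+\beta_j(x)\bigr)\,\nu(x,\D y)\,\pi(\D x)\,.
\end{aligned}
\end{equation}
Here $\pi$ is the invariant measure on the torus and $\beta$ is the corrector; both
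are defined below.

The purpose of this article is to give a simpler proof. We separate the convergence
from the computation of $\Sigma$, and each then becomes elementary. For the
convergence, it suffices to know that the corrected process has centered increments
and that the process on the torus forgets its starting point
(Lemma~\ref{walk}). For the covariance, we use that the variance of the corrected
process can be computed on an arbitrarily short time interval, where it depends
continuously on the gradient of the corrector (Lemma~\ref{small}).

\subsection*{Preliminaries on L\'evy-Type Processes}
A \emph{L\'evy-type process} (LTP) is a Feller process $\process{X}$ on $\R^d$ whose
generator is defined on $C_c^\infty(\R^d)$ and acts there as in \eqref{L}. The
coefficients are Borel, $c(x)$ is symmetric and non-negative definite, and
$\nu(x,\D y)$ is a L\'evy measure. Such a process is strong Markov, and we take its
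c\`adl\`ag version. The functions $b$, $c$ and
$\int(1\wedge|y|^2)\,\nu(\cdot,\D y)$ are locally bounded
\cite[Lemma 2.1]{Sch-growth}. When they are bounded, as in the periodic case, the
process is conservative \cite[Theorem 5.2]{Sch-cons}.

We write $P_tf(x)=\EE_x[f(X_t)]$ for bounded Borel $f$, and
$\mathcal{A}^bf=\lim_{t\to0}(P_tf-f)/t$ whenever the limit exists in the supremum
norm. Operators act on vector-valued functions componentwise, and a prime denotes
transposition. The letter $C$ stands for finite constants that depend only on the
process.

\subsection*{LTPs with Periodic Coefficients}
Fix $\tau\in(0,\infty)^d$. Periodicity always refers to the lattice
$\tau_1\mathbb{Z}\times\dots\times\tau_d\mathbb{Z}$, and periodic functions are
identified with functions on the quotient torus $\T$. We assume the following.

\begin{description}
\item[(C1)] The triplet $(b(x),c(x),\nu(x,\D y))$ and the laws
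$\PP_x(X_t-x\in\D y)$, $t\geq0$, are periodic in $x$.
\item[(C2)] For $t>0$, the function $P_tf$ is continuous for every bounded Borel $f$,
and $\PP_x(X_t\in O)>0$ for every $x$ and every non-empty open set $O$.
\end{description}

In \cite{SVW} the two requirements in (C1) are treated as equivalent forms of the
periodicity of the symbol. We list both, since the second is what makes $\process{P}$
a Markov semigroup on $\T$, and so gives a meaning to $\pi$. The next fact is
classical (see \cite{Wat}); we include a proof for completeness.

\begin{proposition}\label{erg}
Under \textup{(C1)} and \textup{(C2)}, the semigroup $\process{P}$ has a unique
invariant probability measure $\pi$ on $\T$. Moreover, there is $\gamma>0$ such that,
for every bounded Borel periodic $f$,
\begin{equation}\label{mix}
\|P_tf-\pi(f)\|_\infty\,\le\,C\E^{-\gamma t}\|f\|_\infty\,,\qquad t\ge0\,.
\end{equation}
\end{proposition}

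\begin{proof}
We work on $\T$. By irreducibility,
\begin{equation}\label{pos}
\text{if $h\ge0$ is continuous and $P_1h$ has a zero, then $h\equiv0$.}
\end{equation}
Put $\osc f=\sup f-\inf f$. We claim that $\osc P_2f\le\rho\osc f$ for some
$\rho\in(0,1)$ and all bounded Borel $f$. Otherwise there are $0\le f_n\le1$ with
$\inf P_2f_n\to0$ and $\sup P_2f_n\to1$. Let $\mu(A)=P_2\Ind_A(0)$. By \eqref{pos},
$\mu(A)=0$ implies $P_1\Ind_A\equiv0$, so each measure $P_1(x,\cdot)$ has a density
with respect to $\mu$. Pass to a subsequence along which $f_n\to f$ weakly$^*$ in
$L^\infty(\mu)$, where $0\le f\le1$. Then $u_n:=P_1f_n\to u:=P_1f$ pointwise. The
continuous functions $P_1(\sup_{k\ge n}|u_k-u|)$ decrease to zero, uniformly by Dini's
theorem. Hence $P_2f_n\to P_1u$ uniformly, and $P_1u$ attains both values $0$ and $1$.
Now \eqref{pos} gives both $u\equiv0$ and $u\equiv1$, which proves the claim.

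The intervals $[\inf P_tf,\sup P_tf]$ are nested and have length at most
$\rho^{\lfloor t/2\rfloor}\osc f$. They shrink to a point $\pi(f)$, and \eqref{mix}
follows. As the limit of $P_t(0,\cdot)$ in total variation, $\pi$ is a probability
measure. Its invariance and uniqueness are immediate from \eqref{mix}.
\end{proof}

We write $\PP_\pi$ for the law of the process started from $\pi$, placed on the cell
$[0,\tau_1)\times\dots\times[0,\tau_d)$.

\subsection*{The Semimartingale Nature of LTPs}
The assumption of small jumps is

\begin{description}
\item[(C3)] $\displaystyle\sup_{x\in\R^d}\int_{\R^d}|y|^2\,\nu(x,\D y)<\infty$.
\end{description}

\noindent Define
\begin{align*}
b^*(x)&\,:=\,b(x)+\int_{\{|y|\ge1\}}y\,\nu(x,\D y)\,,\qquad\bb\,:=\,\pi(b^*)\,,\\
\Gamma F(x)&\,:=\,\langle\nabla F(x),c(x)\nabla F(x)\rangle
 +\int_{\R^d}\bigl(F(x+y)-F(x)\bigr)^2\,\nu(x,\D y)\,.
\end{align*}
An LTP is a semimartingale with characteristics $b(X_s)\,\D s$, $c(X_s)\,\D s$ and
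$\nu(X_s,\D y)\,\D s$ \cite[Lemma 3.2 and Theorem 3.5]{Sch-growth}. We use this only
through the ordinary It\^o formula and isometry
\cite[Theorems I.4.57 and II.1.33]{JS}, in the following form. If $F\in C^2(\R^d)$ has
bounded first and second derivatives, then $\mathcal{L}F$ and $\Gamma F$ are bounded,
and $N^F_t:=F(X_t)-F(X_0)-\int_0^t\mathcal{L}F(X_s)\,\D s$ satisfies
\begin{equation}\label{ito}
\EE_x[N^F_t]\,=\,0\,,\qquad
\EE_x\bigl[(N^F_t)^2\bigr]\,=\,\int_0^tP_s\Gamma F(x)\,\D s\,.
\end{equation}
For the coordinate functions this gives
\begin{equation}\label{mom}
\EE_x[X_t-x]\,=\,\int_0^tP_sb^*(x)\,\D s\quad(t\ge0)\,,\qquad
\EE_x|X_t-x|^2\,\le\,Ct\quad(0\le t\le1)\,.
\end{equation}

\subsection*{Main Result}
Let $C_b^k(\R^d)$ be the space of functions with bounded continuous derivatives up to
order $k$. For $\psi:(0,1]\to(0,\infty)$ with $\psi(1)=1$ and $\psi(0+)=0$, let
$m_\psi$ be the supremum of those $\alpha$ for which
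$\sup_{r\le R\le1}(R/r)^\alpha\psi(r)/\psi(R)<\infty$. We call $\psi$ a
\emph{H\"older exponent} if $m_\psi>0$. If $k<m_\psi\le k+1$ for an integer $k\geq0$,
then $C_b^\psi(\R^d)$ consists of the $f\in C_b^k(\R^d)$ for which
\[
\|f\|_\psi\,:=\,\sum_{|m|\le k}\|D^mf\|_\infty+\sum_{|m|=k}\,
\sup_{x\in\R^d,\ 0<|h|\le1}\frac{|D^mf(x+h)-D^mf(x)|}{\psi(|h|)\,|h|^{-k}}
\,<\,\infty\,.
\]
The regularity hypothesis of \cite{SVW} reads as follows.

\begin{description}
\item[(C4)] There are H\"older exponents $\psi$ and $\varphi$ such that
$b^*\in C_b^\psi(\R^d)$ and
\begin{itemize}
\item[(i)] for some $t_0>0$ and some integrable $\kappa:(0,t_0]\to[0,\infty)$, we have
$\|P_tf\|_\psi\le\kappa(t)\|f\|_\infty$ for all $t\in(0,t_0]$ and all continuous
periodic $f$;
\item[(ii)] for some $\lambda>0$ and every periodic $f\in C_b^\psi(\R^d)$ with
$\pi(f)=0$, the equation $\lambda u-\mathcal{A}^bu=f$ has a periodic solution
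$u\in C_b^{\varphi\psi}(\R^d)$.
\end{itemize}
\end{description}

The \emph{corrector} and the \emph{corrected process} are
\begin{equation}\label{def}
\beta\,:=\,-\int_0^\infty P_t(b^*-\bb)\,\D t\,,\qquad
M_t\,:=\,X_t-X_0-\bb t-\beta(X_t)+\beta(X_0)\,.
\end{equation}
The integral converges uniformly by \eqref{mix}.

\begin{theorem}\label{main}
Let $\process{X}$ be an LTP satisfying \textup{(C1)}, \textup{(C2)} and \textup{(C3)}.
\begin{itemize}
\item[(a)] If \textup{(C4)} holds, then $\beta\in C_b^{\varphi\psi}(\R^d)$, and
$\beta$ is the unique continuous periodic solution of
\begin{equation}\label{poisson}
\mathcal{A}^b\beta\,=\,b^*-\bb\,,\qquad\pi(\beta)\,=\,0\,.
\end{equation}
\item[(b)] For every initial distribution, the process \eqref{scaled} converges in law
in the Skorohod $\mathrm{J}_1$-topology, as $\eps\to0$, to a zero-drift Brownian motion
with covariance matrix $\Sigma:=\EE_\pi[M_1M_1']$.
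\item[(c)] If $\beta\in C_b^1(\R^d)$, then $\Sigma$ is given by \eqref{Sigma}.
\end{itemize}
\end{theorem}

This contains the main result of \cite{SVW}, Theorem 1.4 there. That result assumes
(C1)--(C4), asserts (a), and asserts the convergence with covariance \eqref{Sigma} in
three cases:
\begin{itemize}
\item[(1)] $c\not\equiv0$ and $\beta\in C_b^2(\R^d)$;
\item[(2)] $c\equiv0$, $m_{\varphi\psi}>1$ and
$\sup_x\int_{\{|y|<1\}}\varphi(|y|)\psi(|y|)\,\nu(x,\D y)<\infty$;
\item[(3)] $c\equiv0$, $\beta\in C_b^1(\R^d)$ and
$\sup_x\int_{\{|y|<1\}}|y|\,\nu(x,\D y)<\infty$.
\end{itemize}
In each case $\beta\in C_b^1(\R^d)$ (in case (2) by part (a)), so (b) and (c) apply.
In \cite[(1.3)]{SVW} the product in the second line of \eqref{Sigma} is multiplied
out, and the two mixed terms are written as $-2y_i(\beta_j(x+y)-\beta_j(x))$. That
matrix has the same quadratic form as \eqref{Sigma}, which is its symmetrization.

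\subsection*{Literature Review}
The case of diffusions goes back to \cite{BLP,Bha}, and the case of symmetric jumps
without drift is treated in \cite{San}. The closest work is \cite{SVW}. There the
process is represented as the solution of a stochastic differential equation, It\^o's
formula is extended to H\"older classes, and the characteristics of $\process{M}$ are
computed. The hypotheses of a limit theorem for semimartingales are then checked by
means of the ergodic theorem and an estimate of the large jumps. None of these steps is
needed here. Chen, Chen, Kumagai and Wang \cite{CCKW} treat operators without a
diffusion part, under several scalings, by expanding the generator on perturbed test
functions. In the diffusive regime they assume a gradient estimate for the Poisson
equation.

The displacement $X_t-X_0$, together with the position on the torus, is a Markov
additive process, and general limit theorems are known for these. Ferr\'e, Herv\'e and
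Ledoux \cite{FHL} use $\rho$-mixing to obtain a central limit theorem in the stationary
case, with a functional version in dimension one. Kyprianou and Rivero \cite{KR} use
semimartingale limit theory to obtain a functional theorem with a random centering. In
view of these results it is natural that (b) needs no smoothness, but we do not use
them.

Several of our ingredients are borrowed. Subtracting a corrector to obtain a martingale
is the method of \cite{BLP,GL}. The proof of (a) is a condensed form of the one in
\cite{SVW}. The compactness step in Proposition~\ref{erg} is the standard proof that a
product of two strong Feller kernels is ultra Feller (see \cite[Chapter 1]{Rev}).
Lemma~\ref{walk} is an elementary substitute for Nagaev's spectral method \cite{Nag}.
Lemma~\ref{small} is a mean-square relative of the known fact that $C^1$ maps transform
quadratic variation by the chain rule \cite{Fol}.

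Besides \eqref{ito}, the proof uses one standard tool, Aldous's criterion (\cite{Ald};
see \cite[Theorems 16.10 and 16.11]{Kal}). Let $Y^n$ and $Y$ be c\`adl\`ag
$\R^d$-valued processes such that the finite-dimensional distributions of $Y^n$
converge to those of $Y$. Suppose that $Y^n_{S_n+h_n}-Y^n_{S_n}\to0$ in probability for
all positive constants $h_n\to0$ and all uniformly bounded stopping times $S_n$ of
$Y^n$. Then $Y^n\to Y$ in law in the $\mathrm{J}_1$-topology.

\section{Proof of Theorem \ref{main}}

In this section (C1)--(C3) are in force, and $g:=b^*-\bb$.

\subsection*{Solution to the Poisson Equation \eqref{poisson}}
By \eqref{mix} and (C2), the function $\beta$ is continuous and periodic, and
$\pi(\beta)=0$. The semigroup property gives
\begin{equation}\label{int}
P_t\beta-\beta\,=\,\int_0^tP_sg\,\D s\,,\qquad t\ge0\,.
\end{equation}
Comparing this with \eqref{mom}, we find that $\EE_x[M_t]=0$ for all $x$ and $t$.

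For a finite stopping time $S$, the conditional law of $\{M_{S+t}-M_S\}_{t\ge0}$ given
the past up to $S$ is the law of $\process{M}$ under $\PP_{X_S}$. By (C1), this law
depends only on the position of $X_S$ on the torus. In particular, the increments of
$\process{M}$ over disjoint intervals are orthogonal, and they are stationary under
$\PP_\pi$. By \eqref{mom}, $\EE_x|M_t|^2\le C$ for $t\le1$. Splitting time intervals,
we obtain
\begin{equation}\label{var}
\sup_x\EE_x|M_t|^2\,\le\,C(1+t)\quad(t\ge0)\,,\qquad
\Sigma\,=\,n\,\EE_\pi\bigl[M_{1/n}M_{1/n}'\bigr]\quad(n=1,2,\dots)\,.
\end{equation}

\subsection*{Proof of Theorem \ref{main} (a)}
Under (C4) the function $g$ is uniformly continuous, so $\|P_sg-g\|_\infty\to0$ as
$s\to0$ by \eqref{mom}. Hence \eqref{int} shows that $\beta$ solves \eqref{poisson}.

Recall that $\mathcal{A}^bw=aw$, with $a\in\R$, implies $P_tw=\E^{at}w$. Thus the
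difference $w$ of two periodic solutions of \eqref{poisson} satisfies
$w=P_tw\to\pi(w)=0$, which proves uniqueness.

By \eqref{int}, $\beta=P_{t_0}\beta-\int_0^{t_0}P_sg\,\D s$. Therefore (C4)(i) gives
$\beta\in C_b^\psi(\R^d)$, with
\[
\|\beta\|_\psi\,\le\,\kappa(t_0)\|\beta\|_\infty
 +\|g\|_\infty\int_0^{t_0}\kappa(s)\,\D s\,.
\]
We may then apply (C4)(ii) to $f=\lambda\beta-g$. The resulting solution
$u\in C_b^{\varphi\psi}(\R^d)$ satisfies $\mathcal{A}^b(u-\beta)=\lambda(u-\beta)$, so
$P_t(u-\beta)=\E^{\lambda t}(u-\beta)$. Since $P_t$ is a contraction, $\beta=u$.
\hfill$\Box$

\subsection*{Proof of Theorem \ref{main} (b)}
Let $\chi(\theta):=\EE_\pi[\E^{i\langle\theta,M_1\rangle}]$. We compare $M_n$ with a
sum of $n$ independent random vectors having this characteristic function.

\begin{lemma}\label{walk}
For all $x,\theta\in\R^d$ and all integers $n\ge0$,
\[
\bigl|\EE_x[\E^{i\langle\theta,M_n\rangle}]-\chi(\theta)^n\bigr|
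\,\le\,C\bigl(|\theta|^2+n|\theta|^3\bigr)\,.
\]
\end{lemma}

\begin{proof}
Put $Z_n=\E^{i\langle\theta,M_n\rangle}$ and $h(x)=\EE_x[Z_1]-\chi(\theta)$. The
function $h$ is periodic and $\pi(h)=0$. Since $M_1$ is centered, \eqref{var} gives
$|\EE_x[Z_1]-1|\le C|\theta|^2$ for all $x$, so $\|h\|_\infty\le C|\theta|^2$. It also
gives $\EE_x|Z_k-Z_{k-1}|\le C|\theta|$. Writing $Z_n=1+\sum_{k=1}^n(Z_k-Z_{k-1})$ and
using the Markov property, we get
\begin{align*}
\EE_x[Z_{n+1}]-\chi(\theta)\,\EE_x[Z_n]&\,=\,\EE_x[Z_nh(X_n)]\\
&\,=\,P_nh(x)+\sum_{k=1}^n\EE_x\bigl[(Z_k-Z_{k-1})\,P_{n-k}h(X_k)\bigr]\,.
\end{align*}
By \eqref{mix}, $\|P_jh\|_\infty\le C\E^{-\gamma j}|\theta|^2$, so the right-hand side
has modulus at most $C(\E^{-\gamma n}|\theta|^2+|\theta|^3)$. Since $Z_0=1$ and
$|\chi(\theta)|\le1$, the lemma follows by adding up these one-step errors.
\end{proof}

Set $W^\eps_t:=\eps M_{\eps^{-2}t}$. Fix $t\ge0$ and $\xi\in\R^d$, and take
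$\theta=\eps\xi$ and $n=\lfloor\eps^{-2}t\rfloor$ in Lemma~\ref{walk}. The error there
is $O(\eps)$, and so is $\EE_x|W_t^\eps-\eps M_n|$, both uniformly in $x$. Under
$\PP_\pi$ the vector $M_1$ is centered with covariance $\Sigma$, so
$\chi(\eps\xi)=1-\eps^2\langle\xi,\Sigma\xi\rangle/2+o(\eps^2)$. Consequently,
\[
\lim_{\eps\to0}\,\sup_{x\in\R^d}\Bigl|\EE_x[\E^{i\langle\xi,W^\eps_t\rangle}]
-\E^{-t\langle\xi,\Sigma\xi\rangle/2}\Bigr|\,=\,0\,.
\]

Now fix any initial distribution. By the Markov property and the uniformity in $x$, the
conditional characteristic function of $W^\eps_{s+t}-W^\eps_s$, given the past, differs
from $\E^{-t\langle\xi,\Sigma\xi\rangle/2}$ by at most a deterministic $o(1)$. Apply
this to successive increments, starting with the last one. It follows that the
finite-dimensional distributions of $\process{W^\eps}$ converge to those of a Brownian
motion with covariance $\Sigma$. Moreover, for a bounded stopping time $S$ of
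$\process{W^\eps}$ and $h>0$, the strong Markov property and \eqref{var} give
\[
\EE|W^\eps_{S+h}-W^\eps_S|^2\,\le\,C(\eps^2+h)\,.
\]
By Aldous's criterion, $\process{W^\eps}$ converges in law in the
$\mathrm{J}_1$-topology. Finally, the uniform distance between $\process{W^\eps}$ and
the process \eqref{scaled} is at most $\eps(|X_0|+2\|\beta\|_\infty)$, which tends to
zero almost surely.
\hfill$\Box$

\subsection*{Proof of Theorem \ref{main} (c)}
For $F\in C^1(\R^d)$ with periodic gradient, the function $\Gamma F$ is periodic. For
such $F$ and $0<t\le1$, put
\[
Q_t(F)\,:=\,t^{-1/2}\,\|F(X_t)-F(X_0)\|_{L^2(\PP_\pi)}\,,\qquad
Q(F)\,:=\,\pi(\Gamma F)^{1/2}\,.
\]

\begin{lemma}\label{small}
For every $F\in C^1(\R^d)$ with periodic gradient, $\lim_{t\to0}Q_t(F)=Q(F)$.
\end{lemma}

\begin{proof}
Both $Q_t$ and $Q$ are seminorms. By \eqref{mom} and (C3), they are bounded by
$C\|\nabla F\|_\infty$, with $C$ independent of $t$. Let $G$ be a mollification of $F$,
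so that $\nabla G$ is smooth and periodic. By \eqref{ito} and the invariance of $\pi$,
we have $\|N_t^G\|_{L^2(\PP_\pi)}=t^{1/2}Q(G)$. Hence
$|Q_t(G)-Q(G)|\le t^{1/2}\|\mathcal{L}G\|_\infty$, and
\[
\limsup_{t\to0}|Q_t(F)-Q(F)|\,\le\,C\|\nabla F-\nabla G\|_\infty\,.
\]
The right-hand side can be made arbitrarily small, because $\nabla F$ is uniformly
continuous.
\end{proof}

Fix $\xi\in\R^d$ and take $F(x)=\langle\xi,x-\beta(x)\rangle$. Then
$F(X_t)-F(X_0)=\langle\xi,M_t\rangle+t\langle\xi,\bb\rangle$. Since $M_t$ is centered,
\eqref{var} gives
\[
Q_{1/n}(F)^2\,=\,\langle\xi,\Sigma\xi\rangle+\frac1n\langle\xi,\bb\rangle^2\,.
\]
Letting $n\to\infty$, we obtain $\langle\xi,\Sigma\xi\rangle=\pi(\Gamma F)$ from
Lemma~\ref{small}. The right-hand side is the quadratic form of the symmetric matrix in
\eqref{Sigma}, evaluated at $\xi$. This proves (c).
\hfill$\Box$

\section{On the Role of the Assumptions}

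We end with two comments on the hypotheses.

\subsection*{Small Jumps}
The last estimate in the proof in \cite{SVW} is completed by letting
$\sup_x\int_{\{|y|\ge R\}}|y|^2\,\nu(x,\D y)$ tend to zero as $R\to\infty$, which is
formally more than (C3) states. No such uniformity is needed above. The tails of the
jumps enter only through second moments and the Taylor expansion of the single
characteristic function $\chi$.

\subsection*{Regularity}
Condition (C4) is used only in part (a). Hence any LTP for which (C1)--(C3) can be
checked, for example by the criteria in \cite[Section 3]{SVW}, homogenizes. If $b^*$ is
constant, then $\beta=0$, and (c) applies as well. The class covered by (b) is strictly
larger than the one in \cite{SVW}. Indeed, take $c$ to be the identity matrix,
$\nu\equiv0$, and $b$ continuous and periodic but not H\"older continuous of any order.
The corresponding diffusion is unique in law, Feller and strong Feller \cite{SV}, and it
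is irreducible by Girsanov's theorem. Thus (C1)--(C3) hold, while $b^*=b$ lies in no
space $C_b^\psi(\R^d)$.

\end{document}
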